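\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact Minimum-Bandwidth Cooperative Regenerating Codes from One Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Zhang constructed exact scalar MBCR (minimum bandwidth cooperative regeneration) codes for all parameters $n,k,d,r$ over any field of size $q\geq n$, and showed that linear exact MBCR codes cannot be repaired by transfer. We give simpler, self-contained proofs of both results. The correctness of their code follows from one interpolation identity, which covers both repair phases and gives the decoder in closed form. The impossibility result follows from one counting lemma and a comparison of three files. This argument uses neither subspaces nor entropy, and it applies to nonlinear codes too. It needs $k\geq2$, and an example shows that the statement is false for $k=1$.
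\end{abstract}

\section{Introduction}
A distributed storage system spreads a file over $n$ nodes so that any $k$ of them suffice for {\it data reconstruction}. The content of a lost node has to be rebuilt from data sent by $d$ {\it helper nodes}, and the amount downloaded is the {\it repair bandwidth}. Dimakis et al.\ \cite{Dimakis} found the tradeoff between this quantity and the storage per node. For single failures, the product-matrix codes \cite{RSK} attain its minimum-bandwidth end for all parameters.

When $r$ nodes fail together, their replacements can save bandwidth by exchanging data \cite{Hu}. The tradeoff for such {\it cooperative repair} is determined in \cite{KLS,SH13}, and its minimum-bandwidth end is the MBCR point. A repair is {\it exact} if it restores precisely what was lost. It is {\it by transfer} if the helpers only forward packets that they store.

Exact MBCR codes were given by Shum and Hu \cite{SH11} for $n=d+r$ and $d=k$, and by Jiekak and Le Scouarnec \cite{JL} for $n=d+r$ and $d\geq k$. Wang and Zhang \cite{WZ} covered all parameters with a code based on bivariate polynomials. Shum and Chen \cite{SC} later recast and slightly generalized that code by means of bilinear forms. These are the two proofs of the general result that we know. Each verifies the repair, and then separately decodes the file by elimination on three blocks of coefficients. Paper \cite{WZ} also rules out repair-by-transfer for linear MBCR codes, through a lemma, three subspace properties and a corollary. For single failures and $d<n-1$, Shah \cite{Shah} proved an analogous result for nonlinear codes, starting from four entropy properties established in \cite{SRKR}.

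In this paper we reprove both results of \cite{WZ}. The main one is the construction (Theorem~\ref{th:code}). We keep the code and the repair messages of Wang and Zhang, and change the proof. We describe the files by three excluded monomials, $X^d$, $Y^{d+r}$ and $X^kY^k$. One identity, applied once for each monomial, then gives the first repair phase, the second repair phase and data reconstruction. The identity is the classical Boolean sum formula of Gordon \cite{Gordon}, and we include its short proof. One interpolation formula, of a different kind, also serves for both repair and reconstruction in the recent minimum-storage codes of \cite{WMLZLL}. For the impossibility result (Theorem~\ref{th:rbt}) we replace the subspace theory by the fact that an injective map from a finite set to itself is onto.

Section II fixes the model. Section III proves the counting lemma and the impossibility result. Section IV, which does not depend on Section III, treats the construction. Section V concludes.

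\section{Problem Description}
As in \cite{WZ}, the parameters are positive integers with $k\leq d$ and $d+r\leq n$. A {\it packet} is a symbol from an alphabet $\Sigma$ of size $q\geq2$, and a file is an arbitrary element of $\Sigma^B$. An exact cooperative regenerating code has the following features.
\begin{itemize}
\item Node $i\in\{1,\dots,n\}$ stores a list $W_i$ of $\alpha$ packets computed from the file.

\item A {\it repair} is specified by a set $R$ of $r$ failed nodes and, for each $i\in R$, a set $H_i$ of $d$ helpers disjoint from $R$. Every such choice must be supported. In the first phase, each $j\in H_i$ sends newcomer $i$ a message of $\beta_1$ packets computed from $W_j$. In the second phase, each newcomer sends every other newcomer $\beta_2$ packets computed from what it received in the first phase. The {\it download} of $i$ is the list of all $\gamma=d\beta_1+(r-1)\beta_2$ packets it receives, and it must determine $W_i$.

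\item The contents of any $k$ nodes determine the file.
\end{itemize}
The functions used in a repair may depend on $R$ and on all the sets $H_i$. Once the repair is specified, every packet sent is a function of the file. The code is {\it linear} if $\Sigma=\mathbb{F}_q$ and all these functions are linear, and {\it scalar} if $\beta_2=1$.

An MBCR code is one with the parameters \cite{KLS}
\begin{equation}\label{eq:mbcr}
\alpha=\gamma,\qquad \beta_1=2\beta_2,\qquad B=k(2d+r-k)\beta_2,
\end{equation}
where $\beta_2\geq 1$. Thus $\alpha=(2d+r-1)\beta_2$, and summing an arithmetic progression gives
\begin{equation}\label{eq:sum}
B=\sum_{t=0}^{k-1}(\alpha-t\beta_1).
\end{equation}

\section{A Counting Property of Exact MBCR Codes}
In this section the code need not be linear or scalar. We regard each packet as a function of the file, and write $L(u)$ for the value of a list $L$ of packets on the file $u$. The next lemma is a counting form of the equality case in the cut-set argument of \cite{Dimakis}. That equality case also underlies the properties derived in \cite{SRKR,WZ}.

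\begin{lemma}\label{le:count}
In an exact MBCR code with $k\geq2$, let $L$ be a list of $2\alpha-\beta_1$ packets that determines the contents of two distinct nodes. Then $L$ takes every value in $\Sigma^{2\alpha-\beta_1}$ as the file varies.
\end{lemma}
\begin{proof}
Suppose a list determines $t$ nodes, where $2\leq t<k$. Take another node and a repair of it that has these $t$ nodes among its helpers. Append to the list the $\alpha-t\beta_1$ packets of its download that do not come from these $t$ nodes. The omitted packets can be computed from the list, so the longer list determines $t+1$ nodes.

Start from $L$ and repeat this step until $k$ nodes are determined. The final list determines the file, and by (\ref{eq:sum}) it has exactly $B$ packets. It is therefore an injective map $\Sigma^B\to\Sigma^B$. Hence it takes every value, and so does its initial part $L$.
\end{proof}

\subsection{Impossibility of exact repair-by-transfer}
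A code achieves {\it repair-by-transfer} if every first-phase message consists of $\beta_1$ of the $\alpha$ packets stored by the helper. Their positions may depend on the repair, but not on the file. The second phase is unrestricted.

The proof below opens with the pigeonhole step used by Shah \cite{Shah}, which is also the final count in \cite{WZ}. It ends with a cut-and-paste argument of the kind familiar from communication complexity.

\begin{theorem}\label{th:rbt}
If $k\geq2$ and $r\geq2$, then no exact MBCR code, linear or not, achieves repair-by-transfer.
\end{theorem}
\begin{proof}
Suppose one does. For each $i\neq1$, fix a repair of node $i$ in which node $1$ helps it, and let $D_i$ be the download of $i$. Each $D_i$ contains $\beta_1$ of the $\alpha$ packets of node $1$, and
\[
(n-1)\beta_1\geq d\beta_1+(r-1)\beta_1>\alpha .
\]
So some packet $p$ of node $1$ occurs in two of these downloads, say $D_2$ and $D_3$. Since $d\geq k\geq2$, we can also fix a repair of node $1$ with nodes $2$ and $3$ among its helpers. Write its download as $(S_2,S_3,E)$, where $S_j$ is the message from node $j$.

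For $j=2,3$, the list $D_j$ determines $W_j$ and hence $S_j$. Therefore each of the lists
\[
(D_2,S_3,E)\qquad\text{and}\qquad(D_3,S_2,E)
\]
determines $W_1$ and one more node. Each has $2\alpha-\beta_1$ packets, so by Lemma~\ref{le:count} each takes every value.

Since $p$ occurs in $D_2$, the first list gives files $u,v$ with
\[
S_3(u)=S_3(v),\qquad p(u)\neq p(v).
\]
The second list gives a file $w$ that agrees with $u$ on $D_3$ and with $v$ on $(S_2,E)$. Agreement on $D_3$ implies $p(w)=p(u)$ and $S_3(w)=S_3(u)=S_3(v)$. Thus $w$ and $v$ agree on the whole download $(S_2,S_3,E)$, and hence on $W_1$. This gives $p(v)=p(w)=p(u)$, a contradiction.
\end{proof}

In \cite{WZ} the result is stated for linear codes with $r\geq2$ and $d\geq2$. The proof there also needs $k\geq2$, since it uses the second of the $k$ nodes contacted by a data-collector. This hypothesis cannot be removed. For $k=1$ and $\beta_2=1$ we have $B=\alpha=2d+r-1$, so every node can store the whole file $u_1,\dots,u_{2d+r-1}$. Number the newcomers $1,\dots,r$. Newcomer $s$ fetches the $2d$ packets $u_s,u_{r+1},\dots,u_{r+2d-1}$, two from each helper, and then passes $u_s$ to the other newcomers. This is a linear exact MBCR code with repair-by-transfer. So Theorem~\ref{th:rbt} covers every case in which the statement of \cite{WZ} is true.

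\section{Explicit Construction of MBCR Codes}
Let $q\geq n$ be a prime power and fix distinct $x_1,\dots,x_n\in\mathbb{F}_q$. For $F\in\mathbb{F}_q[X,Y]$ write
\[
f_i(Y)=F(x_i,Y),\qquad g_i(X)=F(X,x_i).
\]
For $i\in I\subseteq\{1,\dots,n\}$, let
\[
\ell^I_i(X)=\prod_{m\in I\setminus\{i\}}\frac{X-x_m}{x_i-x_m}
\]
be the Lagrange polynomial. Empty sums are zero.

\begin{lemma}[Boolean sum formula, cf.\ \cite{Gordon}]\label{le:id}
Let $I,J\subseteq\{1,\dots,n\}$. If no monomial of $F$ is divisible by $X^{|I|}Y^{|J|}$, then
\begin{align}
F(X,Y)={}&\sum_{i\in I}\ell^I_i(X)f_i(Y)+\sum_{j\in J}g_j(X)\ell^J_j(Y)\nonumber\\
&-\sum_{i\in I}\sum_{j\in J}f_i(x_j)\,\ell^I_i(X)\ell^J_j(Y).\label{eq:id}
\end{align}
\end{lemma}
\begin{proof}
By linearity we may take $F=X^aY^b$ with $a<|I|$ or $b<|J|$. The left side minus the right side is then
\[
\Big(X^a-\sum_{i\in I}x_i^a\,\ell^I_i(X)\Big)\Big(Y^b-\sum_{j\in J}x_j^b\,\ell^J_j(Y)\Big),
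\]
and one of the two factors is zero by Lagrange's formula.
\end{proof}

\begin{theorem}[Wang and Zhang \cite{WZ}]\label{th:code}
For all positive integers $n,k,d,r$ with $k\leq d$ and $d+r\leq n$, and every prime power $q\geq n$, there is an explicit linear scalar exact MBCR code over $\mathbb{F}_q$. Its parameters are $\beta_1=2$, $\beta_2=1$, $\alpha=2d+r-1$ and $B=k(2d+r-k)$.
\end{theorem}
\begin{proof}
The file is a polynomial $F$ with no monomial divisible by
\[
X^d,\qquad Y^{d+r}\qquad\text{or}\qquad X^kY^k.
\]
It has $d(d+r)-(d-k)(d+r-k)=B$ free coefficients. Node $i$ holds $f_i$ and $g_i$. These have $2d+r$ coefficients in all, and the constant term of $g_i$ can be recovered from $g_i(x_i)=f_i(x_i)$. The node stores the other $\alpha$ coefficients.

(1) {\it Exact Cooperative Regeneration:} Each helper $j\in H_i$ sends $f_j(x_i)$ and $g_j(x_i)$ to newcomer $i$. Since $X^d$ is excluded, (\ref{eq:id}) holds for $(I,J)=(H_i,\emptyset)$. At $Y=x_i$ it gives the newcomer
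\[
g_i(X)=\sum_{j\in H_i}f_j(x_i)\,\ell^{H_i}_j(X).
\]
Each newcomer $j$ now knows $g_j$, and sends $g_j(x_i)$ to every other newcomer $i$. So newcomer $i$ knows $g_j(x_i)$ for all $j\in H_i\cup R$, including $j=i$. Since $Y^{d+r}$ is excluded, (\ref{eq:id}) holds for $(I,J)=(\emptyset,H_i\cup R)$. At $X=x_i$ it gives the newcomer
\[
f_i(Y)=\sum_{j\in H_i\cup R}g_j(x_i)\,\ell^{H_i\cup R}_j(Y).
\]

(2) {\it Data Reconstruction:} Let $K$ be any set of $k$ nodes. Since $X^kY^k$ is excluded, (\ref{eq:id}) holds for $I=J=K$. It expresses $F$ in terms of the contents of these nodes.
\end{proof}

For any larger $\beta_2$, cut the file into $\beta_2$ equal parts and encode each part separately.

\subsection{Relation to the earlier proofs}
Wang and Zhang allow a second sequence $y_1,\dots,y_n$ of distinct points for the variable $Y$. The proof above is unchanged if $y_j$ is used in place of $x_j$ for that variable throughout. They also store values of $f_i$ and $g_i$ instead of coefficients, which is a change of basis within each node. So the proof verifies their code in its full generality.

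With $I$ or $J$ empty, (\ref{eq:id}) is ordinary Lagrange interpolation, and the repair is the one in \cite{WZ}. The saving is in data reconstruction. In \cite{WZ,SC} the coefficients of $F$ are split into blocks of sizes $k\times k$, $k\times(d+r-k)$ and $(d-k)\times k$. The last two blocks are each recovered by comparing high-order coefficients and solving linear systems, and the first is then solved for with their help. Here no blocks are introduced and nothing is solved for. The factorization in Lemma~\ref{le:id} replaces all three stages, and its output is the decoder itself.

\section{Conclusion}
The existence of exact MBCR codes for all parameters comes down to one identity, applied to each of the three monomials that the file omits. The impossibility of repair-by-transfer comes down to the fact that $B$ packets which determine the file must take all possible values. The second argument also extends the result of \cite{WZ} to nonlinear codes, and for $r\geq2$ it leaves $k=1$ as the only case in which repair-by-transfer is possible.

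\end{document}
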